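\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Lam}{\mathbb L}
\newcommand{\dd}{\mathrm d}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\cK}{\mathcal K}
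\newcommand{\cS}{\mathcal S}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fD}{\mathfrak D}
\newcommand{\sx}{\mathsf x}
\newcommand{\sh}{\mathsf h}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Carleman estimates at a clamped boundary]{Sharp Carleman estimates at a clamped boundary and global attractors for critical elastic waves with localized damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Lam\'e system with variable coefficients on a compact Riemannian manifold with clamped boundary, when a part of the boundary is neither observed nor damped. There, pressure and shear waves are converted into each other, and we determine the effect of this conversion on Carleman estimates. Under the hypotheses used for scalar waves, namely pseudoconvexity for the two speeds and a negative normal derivative of the weight, an $L^2$ estimate holds near every boundary point, in every dimension. The estimate at the energy level needs one more condition, which is explicit and says that the weight has no maximum at a point where a ray is totally converted. We prove that estimate under this condition, and show that it fails by an exponential factor when the condition is strictly violated. We deduce unique continuation with bounded potentials in the same time as for scalar waves, observability with critical potentials, and, for cubic forces in dimension three, a gradient structure and a regular finite-dimensional global attractor. The damping region may have arbitrarily small volume and arbitrarily small trace on the boundary. Total conversion also shows that geometric control of the pressure rays and of the shear rays does not imply stabilization, even in a homogeneous ball.
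\end{abstract}

\maketitle

\section{Introduction}

This paper deals with elastic waves which are reflected by an undamped part of the boundary. Let $(M,g)$ be a compact connected Riemannian manifold of dimension $n\ge2$ with smooth nonempty boundary and outward unit normal $\nu$. The displacement $u$ satisfies
\begin{equation}\label{eq:main}
\begin{cases}
\varrho\,\partial_t^2u-\Lam u+a(x)\partial_tu+f(x,u)=h(x)&\text{in }(0,\infty)\times M,\\
u=0&\text{on }(0,\infty)\times\partial M,
\end{cases}
\end{equation}
where $\Lam u=\dv\bigl(\lambda(\dv u)g+\mu\,\mathcal L_ug\bigr)$ is the Lam\'e operator and the damping $a\ge0$ is effective on an open set $\omega$. We write $\PP=\partial_t^2-\varrho^{-1}\Lam$, and $c_S<c_P$ for the shear and pressure speeds.

Seminario-Huertas \cite{SH26} has shown that, for $n=3$, \eqref{eq:main} has a finite-dimensional global attractor when three conditions are met. The force is subcubic, the undamped region carries a function $d$ without critical points which is strictly convex for both ray metrics, and $\omega$ contains the whole boundary. Two problems are left open there. The first is to prove Carleman estimates for $\PP$ up to a Dirichlet boundary on a manifold, which would remove the last condition. The second is the case of cubic forces. We solve both, and we find the condition on the weight which decides whether the boundary estimate holds.

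For scalar waves the boundary theory is classical. A pseudoconvex weight $\psi$ gives a Carleman estimate near every Dirichlet boundary point at which $\partial_\nu\psi<0$, see Tataru \cite{Ta96} and \cite{BY17}. Critical forces with localized damping were treated by Chueshov, Lasiecka and Toundykov \cite{CLT08}, and damping regions of small measure in \cite{CDFS10,CMMS19}. For analytic nonlinearities, convexity can be replaced by the geometric control condition of \cite{BLR92}, see \cite{JL13,LL24}. For general time-dependent potentials it cannot, by an example of Liao, L\"u and Zhang \cite{LLZ26}. For the Lam\'e system, interior estimates are proved in \cite{EINT02,IIY03,SH26}, propagation at the boundary and linear controllability are studied in \cite{BLe01,DR15}, and attractors with damping on the whole body in \cite{BSMS23,BMS26}. The results closest to ours are the boundary estimates of Imanuvilov and Yamamoto \cite{IY05,IY05b}. They concern Euclidean domains of dimension two and three, and besides the sign condition they restrict the time derivative of the weight on the boundary. We do not use them, and we do not claim that their restriction and ours are comparable.

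The obstruction which separates elasticity from the scalar case is visible in a half-plane. With constant coefficients and any profile $k$, the field
\begin{equation}\label{eq:plane}
u=\bigl(k(t-x_1/c_P)-k(t-x_2/c_S)\bigr)e_1
\end{equation}
solves $\PP u=0$ in $\{c_Px_2>c_Sx_1\}$ and vanishes on the boundary. A pressure wave comes in and only a shear wave goes out. Total conversion at special angles is a familiar phenomenon in elastodynamics \cite{Ach73}. The two waves in \eqref{eq:plane} have different tangential velocities, so that a weight with $\partial_\nu\psi<0$ may increase along the first ray and decrease along the second. We show that this is the only new obstruction, and that locally it costs one derivative, which is harmless for bounded potentials.

Our approach starts from the wave equations for the dilatation and the vorticity, as in \cite{EINT02,IIY03,SH26}. They give an estimate in which the normal derivative of $u$ appears on the right-hand side. We then bound this trace separately, by a tangential microlocal analysis in the tradition of \cite{Kr70,Ta96,IY05}. Two observations make this possible. First, the Lopatinskii determinant of the conjugated problem reduces to
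\begin{equation}\label{eq:D}
\fD=c_S^2\kappa_S+c_P^2\kappa_P,
\end{equation}
where $\kappa_S$ and $\kappa_P$ are the complex decay rates of the two modes. Second, the errors in the trace estimate, which are too large to be absorbed as they stand, can be confined to a thin layer along the boundary, where the Dirichlet condition makes them small.

The main results are the following.
\begin{enumerate}[label=(\alph*)]
\item A Carleman estimate at the energy level up to the boundary, with a source in $L^2$, under the explicit condition (B) of Definition~\ref{def:B} (Theorem~\ref{thm:energy}). If (B) is strictly violated, the estimate fails by an exponential factor (Theorem~\ref{thm:sharp}).
\item A local $L^2$ Carleman estimate which needs only pseudoconvexity and $\partial_\nu\psi<0$ (Theorem~\ref{thm:L2}). Hence the uniqueness theorem for scalar waves with bounded potentials extends to clamped elastic waves, with no additional hypothesis and no additional time (Theorems~\ref{thm:local} and~\ref{thm:ucp}).
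\item An observability inequality which is uniform on bounded sets of potentials in the critical class $L^\infty_tL^n_x$ (Theorem~\ref{thm:obs}).
\item For cubic forces, the gradient property and a regular global attractor of finite dimension (Theorem~\ref{thm:main}). On every manifold, $\omega$ can be chosen with arbitrarily small volume and arbitrarily small boundary trace (Proposition~\ref{prop:small}).
\item In a homogeneous ball, a damping region which controls all the pressure rays and all the shear rays and does not give uniform decay (Proposition~\ref{prop:ball}).
\end{enumerate}
To our knowledge, (b), (e) and the sharp condition in (a) are new even for constant coefficients in Euclidean domains.

There are three limitations. We do not decide the case of equality in (B), the estimate in (b) is only local, and traction-free boundaries are not considered.

Section~\ref{sec:weights} introduces the weights and Section~\ref{sec:scalar} the scalar estimates. The Carleman estimates are proved in Sections~\ref{sec:HC} and~\ref{sec:conv}. Sections~\ref{sec:ucp}, \ref{sec:obs} and~\ref{sec:dyn} treat unique continuation, observability and long-time dynamics. The example (e) is in the appendix.

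\section{The Lam\'e operator and the Carleman weights}\label{sec:weights}

\subsection{The Hodge structure}
The following assumption is in force throughout.

\begin{assumption}[L]
$\varrho,\lambda,\mu\in C^\infty(M)$, and $\varrho$, $\mu$ and $n\lambda+2\mu$ are positive.
\end{assumption}

We set
\[
c_S^2=\mu/\varrho,\qquad c_P^2=(\lambda+2\mu)/\varrho,\qquad c_*^2=c_S^2+c_P^2 ,
\]
so that $c_S<c_P$. The letter $c$ stands for $c_S$ or $c_P$, and $g_c=c^{-2}g$ is the corresponding ray metric. Let $X=\R\times M$. The symbol $\nabla$ always refers to the space variables, vector fields are identified with $1$-forms, and $\Delta_H=\dd\delta+\delta\dd$. The principal part of $\PP$ is $\partial_t^2+c_S^2\Delta_H+(c_P^2-c_S^2)\dd\delta$. By \cite[Proposition~2.4]{SH26},
\begin{equation}\label{eq:hodge}
\delta\PP z=(\partial_t^2+c_P^2\Delta_H)\delta z+\mathcal R_0(\delta z,\dd z,z),\qquad
\dd\PP z=(\partial_t^2+c_S^2\Delta_H)\dd z+\mathcal R_2(\delta z,\dd z,z),
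\end{equation}
where $\mathcal R_0,\mathcal R_2$ are first-order differential operators with smooth coefficients. We also use the Bochner identity
\begin{equation}\label{eq:gaffney}
\int_M\bigl(|\dd v|^2+|\delta v|^2\bigr)=\int_M\bigl(|\nabla v|^2+\operatorname{Ric}(v,v)\bigr),\qquad v\in H^1_0(M;TM),
\end{equation}
and Korn's inequality \cite[Lemma~2.7]{SH26}, by which $\langle-\Lam v,v\rangle^{1/2}$ is an equivalent norm on $H^1_0$.

\subsection{Admissible weights}
Let $p_c(\tau,\xi)=|\xi|^2-c^{-2}\tau^2$ be the dual form of the Lorentz metric $g-c^2\dd t^2$. We write $p_c(\cdot,\cdot)$ for its polarization and $\Hess_c$ for the Hessian of this metric, acting on covectors. Up to parametrization, the null geodesics are the rays $t\mapsto(t,x(t))$, where $x$ is a unit speed geodesic of $g_c$.

\begin{definition}
A real function $\psi\in C^\infty(X)$ is \emph{admissible} at a point if $\nabla\psi\ne0$ there and, for both speeds, $\Hess_c\psi(\zeta,\zeta)>0$ for every real covector $\zeta\neq0$ with $p_c(\zeta)=p_c(\zeta,\dd\psi)=0$.
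\end{definition}

This is the usual pseudoconvexity condition. If it holds on a compact set and $\gamma$ is large, then $\phi=e^{\gam\psi}$, with $\gam=\gamma$, satisfies there, for real $(\zeta,\sigma)\ne0$,
\begin{equation}\label{eq:pc}
p_c(\zeta,\dd\phi)=0,\quad p_c(\zeta)=\sigma^2p_c(\dd\phi)\quad\Longrightarrow\quad \Hess_c\phi(\zeta,\zeta)+\sigma^2\Hess_c\phi(\dd\phi,\dd\phi)>0 .
\end{equation}
Indeed, after a rescaling of $\sigma$, the last expression is a positive multiple of
\[
\Hess_c\psi(\zeta,\zeta)+\sigma^2\Hess_c\psi(\dd\psi,\dd\psi)+\gamma\sigma^2p_c(\dd\psi)^2 .
\]
The sum of the first two terms is positive wherever the third vanishes, and we conclude by compactness. Property \eqref{eq:pc} is stable under $C^2$-small perturbations of $\phi$.

\begin{definition}\label{def:B}
Let $\sx\in\partial X$ and $\partial_\nu\psi(\sx)<0$. Condition (B) holds at $\sx$ if no unit vector $e$ tangent to $\partial M$ satisfies, at $\sx$,
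\begin{equation}\label{eq:B}
c_S^2\,\partial_e\psi+c_Sc_P|\partial_\nu\psi|\le c_*|\partial_t\psi|\le c_P^2\,\partial_e\psi-c_Sc_P|\partial_\nu\psi| .
\end{equation}
It is \emph{strictly violated} if both inequalities are strict for some $e$.
\end{definition}

The two rays of \eqref{eq:plane} have tangential velocities $c_P^2/c_*$ and $c_S^2/c_*$, and normal velocities $\pm c_Sc_P/c_*$. Thus \eqref{eq:B} says that, to first order, $\psi$ has a maximum at the vertex of such a broken ray, run in one of the two time directions. Eliminating $\partial_e\psi$, we see that (B) holds whenever
\begin{equation}\label{eq:slow}
|\partial_t\psi|<\frac{c_Sc_Pc_*}{c_P^2-c_S^2}\,|\partial_\nu\psi| .
\end{equation}

\subsection{Notation}
We denote by $\|\cdot\|$ and $|\cdot|_0$ the $L^2$ norms on $X$ and $\partial X$, and we set $\|v\|_1=\|\partial_tv\|+\|\nabla v\|+s\|v\|$. The notation $A\lesssim B$ means $A\le CB$ for all large $s$, with $C$ independent of $s$ and of the unknown. For a compact set $\cK\subset X$, $\mathscr D(\cK)$ is the space of smooth time-dependent vector fields which are supported in $\cK$ and vanish on $\partial X$.

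\section{Scalar estimates}\label{sec:scalar}

Near a boundary point we use the distance $r$ to $\partial M$ and coordinates $y=(t,x')\in\R^n$ in which $g=\dd r^2+g'(r,x')$. The variable dual to $y$ is $\eta=(\tau,\xi')$. Near an interior point we use coordinates of the same kind, attached to a small hypersurface, with the point in $\{r>0\}$. In this section $O$ is a small relatively open subset of $\{r\ge0\}$, and $\phi$ is any function satisfying \eqref{eq:pc} near $\overline O$. All coefficients are extended to the half-space with bounded derivatives.

Let $\Lambda=(|\eta|^2+s^2)^{1/2}$, which also denotes the Fourier multiplier. The class $S^m$ consists of the symbols with $|\partial^\alpha_{r,y}\partial_\eta^\beta k|\le C_{\alpha\beta}\Lambda^{m-|\beta|}$, and $\Psi^m$ of the corresponding operators $\Op(k)$, acting in $y$. A \emph{cut-off} is a scalar symbol, homogeneous of degree zero in $(\eta,s)$ and compactly supported in $(r,y)$. Points $\fp=(0,y,\eta,s)$ with $s\ge0$ are normalized by $\Lambda=1$, and their neighbourhoods are conic.

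Let $k\in S^1$ be a matrix symbol with $\re k\ge c_0s$, $c_0>0$, for some constant Hermitian product. The sharp G\aa rding inequality \cite[Section~18.6]{Hor85} gives $\re(\Op(k)V,V)\ge\frac12c_0s(V,V)$ on each slice $r=\mathrm{const}$, for large $s$. Integrating $\partial_r(V,V)$ over $r>0$ we obtain, for compactly supported $V$,
\begin{equation}\label{eq:good}
s^{1/2}|V|_0+s\|V\|\lesssim\|\partial_rV-\Op(k)V\| .
\end{equation}
If $k$ has this property only near a point, we first replace it by $\chi k+(1-\chi)\Lambda$ with a cut-off $\chi$.

We set $q_c(\eta)=|\xi'|^2-c^{-2}\tau^2$, $b_c=q_c(\eta,\dd_y\phi)$ and
\[
\hat q_c=q_c(\eta+is\,\dd_y\phi),\qquad Z=\partial_r-s\phi_r,\qquad Q_c=\Op(\hat q_c),\qquad L_c=Z^2-Q_c .
\]
Up to terms bounded by $\|\cdot\|_1$, $L_c$ is the conjugate of $\Delta_g-c^{-2}\partial_t^2$ by $e^{s\phi}$. Up to such terms it also equals $L'+L''$, where
\[
L'=\partial_r^2-A,\qquad A=-\sum_{j,k}\partial_{y_j}q_c^{jk}\partial_{y_k}-s^2p_c(\dd\phi),\qquad L''=-2s\bigl(\phi_r\partial_r+i\Op(b_c)\bigr).
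\]
Let $[v]=|\Lambda v|_0+|\partial_rv|_0$ and
\[
\mathcal B(v)=\re\bigl(\phi_r\partial_rv+2i\Op(b_c)v,\partial_rv\bigr)_0-\re(\phi_rAv,v)_0 .
\]
The first lemma is classical.

\begin{lemma}\label{lem:scalar}
There exist $c_0,C>0$ such that, for $v\in C_c^\infty(O)$ and large $s$,
\[
c_0\bigl(s\|v\|_1^2+\|L'v\|^2+\|L''v\|^2\bigr)+s\mathcal B(v)\le C\bigl(\|L_cv\|^2+[v]^2\bigr).
\]
\end{lemma}

\begin{proof}
We may assume that $v$ is real. Let $I=p_c(\dd v)-s^2p_c(\dd\phi)v^2$. Integration by parts gives
\[
(L'v,L''v)=2s\int\bigl(\Hess_c\phi(\dd v,\dd v)+s^2\Hess_c\phi(\dd\phi,\dd\phi)v^2\bigr)+s\int m_0I+s\mathcal B(v)+O([v]^2)
\]
with a smooth function $m_0$. For every smooth $m$,
\[
s\int mI=-s(L'v,mv)+O(\|v\|_1^2+[v]^2).
\]
By Finsler's lemma, a real quadratic form which is positive on the nonzero isotropic vectors of another one becomes positive definite after adding a multiple of the latter. Applying it twice to \eqref{eq:pc}, we find constants $m_1,m_2$ such that
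\[
2\Hess_c\phi(\zeta,\zeta)+2\sigma^2\Hess_c\phi(\dd\phi,\dd\phi)+m_1\bigl(p_c(\zeta)-\sigma^2p_c(\dd\phi)\bigr)+m_2\,p_c(\zeta,\dd\phi)^2
\]
is positive definite on the small set $O$. Taking $(\zeta,\sigma)=(\dd v,sv)$ and $m=m_0-m_1$, we get
\[
(L'v,L''v)\ge c_1s\|v\|_1^2+s\mathcal B(v)-C\bigl(s^{-1}\|L''v\|^2+\|L'v\|\|v\|_1+\|v\|_1^2+[v]^2\bigr)
\]
with $c_1>0$. The claim follows by expanding $\|L'v+L''v\|^2$.
\end{proof}

The next lemma allows sources in divergence form. Its second part plays the role of the symmetrizer of Kreiss \cite{Kr70} at glancing points.

\begin{lemma}\label{lem:neg}
Let $f\in C_c^\infty(O)$ satisfy $L_cf=Zg_0+\Lambda g_1$, where $g_0,g_1$ are smooth and rapidly decreasing. Set $W=(W_1,W_2)=\bigl(f,\Lambda^{-1}(Zf-g_0)\bigr)$.
\begin{enumerate}[label=(\roman*)]
\item We have $s^{1/2}\|W\|\lesssim\|g_0\|+\|g_1\|+s^{1/2}|W|_0$.
\item Assume that $\phi_r>0$ and $s=q_c(\eta)=0$ at $\fp$. For every $\varepsilon>0$ and every cut-off $\chi$ supported close enough to $\fp$,
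\[
s^{1/2}|\Op(\chi)W_2|_0\le\varepsilon s^{1/2}|\Op(\chi)W_1|_0+C_\chi\bigl(\|g_0\|+\|g_1\|+\|W\|+|W|_0\bigr)\qquad\text{for large } s.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1 (reduction to $L^2$ sources).} Let $\Gamma=\|g_0\|+\|g_1\|+\|W\|$, and let $k$ solve $(\partial_r+\Lambda)k=g_0$ with $k|_{r=0}=0$. By Plancherel's theorem, $\|\partial_rk\|+\|\Lambda k\|\lesssim\|g_0\|$. We have
\[
Z(f-k)=\Lambda W_2+(\Lambda+s\phi_r)k,\qquad L_c(f-k)=\Lambda g_1+Z(\Lambda+s\phi_r)k+Q_ck .
\]
Commuting with $\Lambda^{-1}$, we see that $v^0=\Lambda^{-1}(f-k)$ satisfies
\begin{equation}\label{eq:red}
\|L_cv^0\|+s\|(\Lambda v^0,Zv^0)-W\|\lesssim\Gamma,\qquad s|(\Lambda v^0,Zv^0)-W|_0\lesssim|W|_0 .
\end{equation}
Let $\theta\in C_c^\infty(O)$ be equal to $1$ near $\supp f$. Lemma~\ref{lem:scalar} gives $s^{1/2}\|\theta v^0\|_1\lesssim\Gamma+s^{1/2}|W|_0$. Since $(1-\theta)(Zf-g_0)=-(1-\theta)g_0$, we also have $s\|(1-\theta)W\|\lesssim\Gamma$. Together with \eqref{eq:red}, this proves (i).

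\emph{Step 2 (glancing points).} Let $\chi$ be supported within distance $\delta$ of $\fp$, let $v=\Op(\chi)v^0$, and put
\[
\mathfrak m=s^{1/2}[v]+C_\chi(\Gamma+|W|_0).
\]
If a homogeneous symbol $k\in S^j$ vanishes at $\fp$, then
\[
\|\Op(k)v\|\le C\delta\|\Lambda^jv\|+C'_\chi\|\Lambda^{j-1}v^0\|,
\]
and likewise on the boundary. This applies to $s$ and to the principal symbol of $A$. The constants $C$ do not depend on $\chi$. We take $C_\chi$ so large that the remainders of the calculus, and $\|L_cv\|+[v]$, contribute at most $\delta\mathfrak m$. We claim that, for large $s$,
\begin{equation}\label{eq:claim}
s|\partial_rv|_0^2\le C\delta^{1/2}\mathfrak m^2 .
\end{equation}
For small $\delta$, (ii) follows from \eqref{eq:claim} and \eqref{eq:red}.

If $b_c(\fp)=0$, then $s\mathcal B(v)\ge s(\phi_r\partial_rv,\partial_rv)_0-C\delta\mathfrak m^2$, and Lemma~\ref{lem:scalar} gives \eqref{eq:claim}.

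Let $b_c(\fp)\ne0$. By Lemma~\ref{lem:scalar}, $\|L'v\|+\|L''v\|\le C\mathfrak m$. Pairing $L'v$ with $s^2v$, and then using the ellipticity of $b_c$ in $L''$, we get
\[
s^2\|\partial_rv\|^2\le C\delta\bigl(\mathfrak m^2+s^2\|\Lambda v\|^2\bigr),\qquad s\|\Lambda v\|\le C\bigl(\mathfrak m+s\|\partial_rv\|\bigr).
\]
Hence $s\|\Lambda v\|\le C\mathfrak m$ and $s\|\partial_rv\|\le C\delta^{1/2}\mathfrak m$. Finally,
\[
|\partial_rv|_0^2=(Av,v)_0+([\partial_r,A]v,v)-2\re(L'v,\partial_rv).
\]
After multiplication by $s$, the three terms on the right are bounded by $C\delta\mathfrak m^2$, $Cs^{-1}\mathfrak m^2$ and $C\delta^{1/2}\mathfrak m^2$.
\end{proof}

\begin{remark}\label{rem:first}
Suppose that $f$ is vector valued and $Zf=\mathcal Af+g_0$ with $\mathcal A\in\Psi^1$. Since $[Z,\mathcal A]\in\Psi^1$, the lemma applies to each component, with
\[
W=(f,\Lambda^{-1}\mathcal Af),\qquad\|g_1\|\lesssim\|g_0\|+\|f\|+\|\Lambda^{-1}(\mathcal A^2-Q_c)f\| .
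\]
\end{remark}

\section{Hodge--Carleman estimates up to the boundary}\label{sec:HC}

\begin{theorem}\label{thm:energy}
Let $\psi$ be admissible on a compact set $\cK\subset X$, and let $\Sigma\subset\partial X$ be relatively open, possibly empty. Assume that $\partial_\nu\psi<0$ and that \textup{(B)} holds at every point of $(\cK\cap\partial X)\setminus\Sigma$. For every large $\gamma$ there exist $s_0,C>0$ such that, with $\phi=e^{\gamma\psi}$,
\begin{multline}\label{eq:energy}
\int_Xe^{2s\phi}\bigl(s^2|z|^2+|\partial_tz|^2+|\nabla z|^2+s|\delta z|^2+s|\dd z|^2\bigr)+s\int_{\partial X}e^{2s\phi}|\nabla_\nu z|^2\\
\le C\int_Xe^{2s\phi}|\PP z|^2+Cs\int_\Sigma e^{2s\phi}|\nabla_\nu z|^2
\end{multline}
for all $s\ge s_0$ and $z\in\mathscr D(\cK)$. If $n\ge3$, the term $s^{1/n}\int_\R\|e^{s\phi}z\|^2_{L^{2n/(n-2)}(M)}\dd t$ may be added to the left-hand side.
\end{theorem}

In this section $\psi$ is admissible on $\cK$ and $z\in\mathscr D(\cK)$. We write
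\[
w=e^{s\phi}z,\qquad G=e^{s\phi}\PP z,\qquad Y=e^{s\phi}(\delta z,\dd z),\qquad N=\nabla\psi/|\nabla\psi|,
\]
\[
\tn w=\|w\|_1+s^{1/2}\|Y\|+s^{1/2}\|\nabla_Nw\| .
\]

\subsection{The estimate with full Cauchy data}

\begin{lemma}\label{lem:divcurl}
For large $\gamma$, $\tn w\lesssim s^{1/2}\|Y\|+s^{-1}\|G\|$. If $n\ge3$, then $s^{1/n}\int\|w\|^2_{L^{2n/(n-2)}(M)}\dd t\lesssim\tn w^2$.
\end{lemma}

\begin{proof}
We fix $t$ and take $w$ real. Write $s\nabla\phi=\sigma N$, so that $Y=(\delta w+\sigma\langle N,w\rangle,\dd w-\sigma N\wedge w)$. Let $T$ be the endomorphism $e\mapsto\nabla_ew$ and $\Pi=I-N\otimes N$. Expanding $|Y|^2$, using \eqref{eq:gaffney} and integrating $-2\sigma\langle\nabla_Nw,w\rangle$ by parts, we find
\[
\int_M|Y|^2=\int_M|T|^2+\bigl(\sigma^2+s\Delta_g\phi\bigr)|w|^2+2\sigma\bigl(\langle T\Pi w,N\rangle-\langle N,w\rangle\tr\Pi T\bigr)+\operatorname{Ric}(w,w).
\]
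Here $|T|^2=|\nabla_Nw|^2+|\Pi T^\top N|^2+|\Pi T\Pi|^2$. Two integrations by parts give
\[
\int_M|\Pi T\Pi|^2\ge\int_M\tr(\Pi T\Pi T)\ge\int_M(\tr\Pi T)^2-C\int_M|w|(|w|+|\nabla w|).
\]
We discard the squares $|\Pi T^\top N+\sigma\Pi w|^2$ and $(\tr\Pi T-\sigma\langle N,w\rangle)^2$, and obtain
\[
\int_M|Y|^2\ge\int_M|\nabla_Nw|^2+s\Delta_g\phi\,|w|^2-C\bigl(\sigma|w|^2+\sigma^{-1}|\nabla w|^2\bigr).
\]
By \eqref{eq:gaffney} applied to $\sigma^{-1/2}w$,
\[
\int_M\sigma^{-1}|\nabla w|^2\le C\int_M\bigl(\sigma^{-1}|Y|^2+\sigma|w|^2\bigr).
\]
For $s\ge s_0(\gamma)$ these constants do not depend on $\gamma$, whereas $s\Delta_g\phi\ge c_0\gamma\sigma$ for large $\gamma$. Therefore
\[
\|\nabla_Nw\|^2+s\|w\|^2+s^{-1}\|\nabla w\|^2\lesssim\|Y\|^2 .
\]
Pairing $G$ with $w$ and integrating by parts, we also get
\begin{equation}\label{eq:time}
\|\partial_tw\|\lesssim\|\nabla w\|+s\|w\|+s^{-1}\|G\| .
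\end{equation}
This proves the first claim.

On $\R^n$, the Sobolev inequality and a dilation of $x_1$ give $\|v\|_{L^{2n/(n-2)}}\le C\|\partial_1v\|_{L^2}^{1/n}\|\nabla v\|_{L^2}^{1-1/n}$. We extend $w(t)$ by zero across $\partial M$, localize it, and use coordinates in which $N=\partial_1$. Since $\|\nabla_Nw\|+\|w\|\le 2s^{-1/2}\tn w$, the second claim follows from H\"older's inequality in $t$.
\end{proof}

From now on $\gamma$ is fixed, so large that \eqref{eq:pc} and Lemma~\ref{lem:divcurl} hold.

\begin{lemma}\label{lem:cauchy}
We have $\tn w\lesssim\|G\|+s^{1/2}|\nabla_\nu w|_0$.
\end{lemma}

\begin{proof}
Let $\theta$ belong to a partition of unity subordinate to charts as in Section~\ref{sec:scalar}, and let $f$ be a component of $\theta Y$. The principal part of $\Delta_H$ is scalar. Hence \eqref{eq:hodge} gives, with the appropriate speed,
\[
L_cf=Zg_0+\Lambda g_1,\qquad\|g_0\|+\|g_1\|\lesssim\|G\|+\|Y\|+\|w\| .
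\]
Here $g_0$ is a linear combination of components of $G$, $Y$ and $w$, and $\Lambda g_1$ is a tangential differential expression in the same quantities.

The identity $Z(Zf-g_0)=Q_cf+\Lambda g_1$ holds for every $w$, and its right-hand side does not contain $\partial_r^3w$. So the second-order expression $Zf-g_0$ does not contain $\partial_r^2w$. As $w=0$ on $\partial X$, it follows that $|W|_0\lesssim|\nabla_\nu w|_0$. We apply Lemma~\ref{lem:neg}(i) and sum over the components and the charts:
\[
s^{1/2}\|Y\|\lesssim\|G\|+\|Y\|+\|w\|+s^{1/2}|\nabla_\nu w|_0 .
\]
Lemma~\ref{lem:divcurl} completes the proof.
\end{proof}

\subsection{The Lopatinskii determinant}\label{sub:lop}
We work in a boundary chart in which $\phi_r>0$, that is, $\partial_\nu\psi<0$, and with an orthonormal frame containing $\partial_r$. The coefficient of $\partial_r^2$ in $\PP$ is invertible. For $w$ supported in the chart, $U=(\Lambda w,Zw)$ therefore satisfies
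\begin{equation}\label{eq:system}
ZU=\mathcal HU+\widetilde G,\qquad\mathcal H\in\Psi^1,\quad\|\widetilde G\|\lesssim\|G\|,\qquad U|_{r=0}=(0,\partial_rw).
\end{equation}
Let $H$ be the principal symbol of $\mathcal H$, and $\zeta'=\xi'+is\,\dd_{x'}\phi$. With frozen coefficients and a dot for $\partial_r$, the equation $\dot U=HU$ for $U=(\Lambda u,\dot u)$ reads
\begin{equation}\label{eq:ode}
c_S^2(\ddot u-\hat q_Su)+(c_P^2-c_S^2)(i\zeta'\Theta,\dot\Theta)=0,\qquad\Theta=i\zeta'\cdot u_{\tan}+\dot u_r .
\end{equation}
Taking the divergence gives $\ddot\Theta=\hat q_P\Theta$, and consequently
\[
(H^2-\hat q_S)(H^2-\hat q_P)=0 .
\]
Let $\kappa_c$ be square roots of $\hat q_c$, and consider the following linear functions of $U(0)$:
\[
\alpha_1=(\dot\Theta+\kappa_P\Theta)(0),\qquad\alpha_2=\bigl((\partial_r+\kappa_S)(\partial_r+\kappa_P)u\bigr)(0).
\]
If $u(0)=0$ and $\dot u(0)=\sh$, then $\Theta(0)=\sh_r$, and \eqref{eq:ode} at $r=0$ gives
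\begin{equation}\label{eq:lop}
\fD\,\sh_r=c_S^2\alpha_{2,r}+(c_P^2-c_S^2)\alpha_1,\qquad
c_S^2(\kappa_S+\kappa_P)\sh_{\tan}=c_S^2\alpha_{2,\tan}+i(c_P^2-c_S^2)\zeta'\sh_r,
\end{equation}
with $\fD$ as in \eqref{eq:D}. Near each point $\fp$ we now define a matrix symbol $\ell$ of order zero.

\emph{Case I: $s>0$ or $\tau=0$ at $\fp$.} Let $\ell$ be the spectral projector of $H$ for the group of eigenvalues whose real parts are nonnegative at $\fp$. At $\fp$ we take $\re\kappa_c\ge0$.

\emph{Case II: $s=0$ and $\tau\ne0$ at $\fp$.} Here $\hat q_S\neq\hat q_P$, so that the projectors $\Pi_c$ onto $\ker(H^2-\hat q_c)$ are smooth and $\Pi_S+\Pi_P=I$. We put
\[
\ell=(\ell_S,\ell_P),\qquad\ell_c=\Lambda^{-1}(H+\kappa_c)\Pi_c,
\]
with the following permitted choices.
\begin{itemize}
\item If $q_c(\fp)>0$, then $\kappa_c$ is the root with positive real part.
\item If $q_c(\fp)=0$, then $\kappa_c\equiv0$, which is a root at $\fp$.
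\item If $q_c(\fp)<0$, a smooth root has the expansion $\kappa_c=i\sigma_c+sb_c/\sigma_c+O(s^2/\Lambda)$, with $\sigma_c=\pm\sqrt{-q_c}$. We permit a root if $\phi_r+b_c/\sigma_c>0$ at $\fp$. At least one of the two is permitted.
\end{itemize}
Whenever $q_c(\fp)\ne0$, we have near $\fp$
\begin{equation}\label{eq:permitted}
\ell_cH=H\ell_c=\kappa_c\ell_c,\qquad\re(\kappa_c+s\phi_r)\ge c_0s .
\end{equation}
We call $\fp$ \emph{exceptional} if it falls under Case II and $\fD(\fp)=0$ for every permitted choice.

\begin{lemma}\label{lem:lop}
If $\fp$ is not exceptional, the roots can be chosen so that $\sh\mapsto\ell(\fp)(0,\sh)$ is injective. The point $\fp$ is exceptional if and only if
\begin{equation}\label{eq:exc}
s=0,\qquad\tau^2=c_*^2|\xi'|^2,\qquad b_Sb_P<0,\qquad|b_c|\ge\phi_r\sqrt{-q_c}\quad\text{for both speeds},
\end{equation}
and then $\re\fD\ge c_0s$ near $\fp$. There is no exceptional point above $\sx\in\partial X$ if and only if \textup{(B)} holds at $\sx$.
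\end{lemma}

\begin{proof}
Let $u$ solve \eqref{eq:ode} with $U(0)=(0,\sh)\in\ker\ell(\fp)$.

In Case I, $u$ decays exponentially. The operators $\partial_r-\kappa_c$ are injective on such functions, so that $\alpha_1=0$ and $\alpha_2=0$. If both $\kappa_c$ are imaginary there is no decaying solution but zero. Otherwise $\fD$ and $\kappa_S+\kappa_P$ have positive real parts, and \eqref{eq:lop} gives $\sh=0$.

In Case II, $u$ is a sum of solutions $e^{-\kappa_Sr}u_S$ and $e^{-\kappa_Pr}u_P$. The first has $\Theta=0$, because $\hat q_S\ne\hat q_P$. Again $\alpha_1=0$ and $\alpha_2=0$. As $\kappa_S+\kappa_P\neq0$, we get $\sh=0$ provided $\fD\ne0$.

In Case II, $\fD=0$ implies $c_S^4q_S=c_P^4q_P$, that is, $\tau^2=c_*^2|\xi'|^2$. On this cone $\sqrt{-q_S}=|\xi'|c_P/c_S$ and $\sqrt{-q_P}=|\xi'|c_S/c_P$, so that $\fD=0$ exactly when $\sigma_S\sigma_P<0$. If $|b_c|<\phi_r\sqrt{-q_c}$ for one speed, both signs of $\sigma_c$ are permitted and we can avoid this. Otherwise $\sigma_c$ has the sign of $b_c$ for both speeds. This proves \eqref{eq:exc}, and at such a point $b_c/\sigma_c>0$, which gives the bound on $\re\fD$.

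Changing $\eta$ into $-\eta$ and rescaling, we may assume that $\xi'=e$ is a unit vector and $\tau\phi_t=c_*|\phi_t|$. Then $b_c=\partial_e\phi-c_*|\phi_t|/c^2$ and $b_S\le b_P$. So \eqref{eq:exc} becomes $c_Pb_P\ge c_S\phi_r$ and $c_Sb_S\le-c_P\phi_r$, which is \eqref{eq:B}.
\end{proof}

\subsection{The trace estimate}

\begin{proposition}\label{prop:trace}
Let $\theta$ be a smooth function supported in a boundary chart on which $\psi$ is admissible and $\partial_\nu\psi<0$. Let $\chi$ be a cut-off in this chart whose support contains no exceptional point. Then, for $z\in\mathscr D(\cK)$,
\[
s^{1/2}|\Op(\chi)(\theta\partial_rw)|_0\lesssim\|G\|+s^{-1/2}\tn w+|\nabla_\nu w|_0 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1 (a rough estimate).} We first show that, if $w$ is supported in the chart, then
\begin{equation}\label{eq:rough}
s^{1/2}|\Op(\chi)\partial_rw|_0\lesssim\mathcal R:=\|G\|+\|w\|_1+|\partial_rw|_0 .
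\end{equation}
By a partition of unity we may assume that $\chi$ is supported near a point $\fp$ which is not exceptional. By Lemma~\ref{lem:lop},
\[
|\Op(\chi)U|_0\le C|\Op(\chi\ell)U|_0+C_\chi|\Lambda^{-1}U|_0,
\]
with $C$ independent of $\chi$. So it suffices to prove that, for any $\varepsilon>0$ and $\chi$ with small enough support,
\begin{equation}\label{eq:ell}
s^{1/2}|\Op(\chi\ell)U|_0\le\varepsilon s^{1/2}|\Op(\chi)U|_0+C_\chi\mathcal R .
\end{equation}

In Case I let $k=(H+s\phi_r)\ell+\Lambda(I-\ell)$. The spectrum of $k(\fp)$ lies in the open right half-plane, so that $\re k\ge c_0\Lambda$ near $\fp$ for a suitable Hermitian product. By \eqref{eq:system}, $V=\Op(\chi\ell)U$ satisfies $\|\partial_rV-\Op(k)V\|\lesssim\mathcal R$, and \eqref{eq:good} gives \eqref{eq:ell}.

In Case II we treat the two speeds separately. If $q_c(\fp)\ne0$, the same argument applies to $\Op(\chi\ell_c)U$ with $k=\kappa_c+s\phi_r$, by \eqref{eq:permitted}. If $q_c(\fp)=0$, let $f=\Op(\chi_0\Pi_c)U$, where $\chi_0$ is a fixed cut-off equal to $1$ near $\fp$. Since $\Pi_c$ commutes with $H$ and $H^2\Pi_c=\hat q_c\Pi_c$,
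\[
\|Zf-\mathcal Hf\|+\|\Lambda^{-1}(\mathcal H^2-Q_c)f\|\lesssim\mathcal R .
\]
We apply Lemma~\ref{lem:neg}(ii) and Remark~\ref{rem:first}. Here $W_2=\Lambda^{-1}\mathcal Hf$ is obtained from $U$ by an operator with principal symbol $\ell_c$ near $\fp$, and \eqref{eq:ell} follows.

\emph{Step 2 (a boundary layer).} The term $\|w\|_1$ in \eqref{eq:rough} could not be absorbed in Lemma~\ref{lem:cauchy}. We therefore change the weight. Step 1 used only \eqref{eq:pc}, the sign of $\phi_r$, and the absence of points satisfying \eqref{eq:exc} in $\supp\chi$. These conditions are open, so they hold for $\hat\phi=\phi-\epsilon r$ if $\epsilon>0$ is small. For any smooth function $\theta_1$ supported in the chart, we claim that $\hat w=\theta_1e^{-\epsilon sr}w=e^{s\hat\phi}\theta_1z$ satisfies
\begin{equation}\label{eq:layer}
\|\hat w\|_1\lesssim s^{-1/2}\tn w+s^{-1}\|G\| .
\end{equation}
Indeed,
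\[
\nabla_N\hat w+\epsilon s\,N(r)\,\hat w=e^{-\epsilon sr}\nabla_N(\theta_1w),
\]
and $N(r)>0$ because $\psi_r>0$. We pair this identity with $\hat w$, which vanishes on $\partial X$, and obtain $s\|\hat w\|\lesssim\|\nabla_Nw\|+\|w\|$. Next, \eqref{eq:gaffney} gives $\|\nabla\hat w\|\lesssim\|Y\|+s\|\hat w\|+\|w\|$. Finally we apply \eqref{eq:time} to $\theta_1z$ with the weight $\hat\phi$, the source being bounded by $\|G\|+\|w\|_1$. This proves \eqref{eq:layer}.

Now we apply \eqref{eq:rough} to $\theta z$ with the weight $\hat\phi$. The normal derivative on the boundary is $\theta\partial_rw$. If $\theta_1=1$ near $\supp\theta$, then
\[
\|e^{s\hat\phi}\PP(\theta z)\|+\|e^{s\hat\phi}\theta z\|_1\lesssim\|G\|+\|\hat w\|_1,
\]
and \eqref{eq:layer} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
We cover the compact set $(\cK\cap\partial X)\setminus\Sigma$ by finitely many charts on which $\partial_\nu\psi<0$ and (B) hold. By Lemma~\ref{lem:lop} they contain no exceptional point. Proposition~\ref{prop:trace}, with $\chi=1$ over $\supp\theta$ and a partition of unity, gives
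\[
s^{1/2}|\nabla_\nu w|_0\lesssim\|G\|+s^{-1/2}\tn w+|\nabla_\nu w|_0+s^{1/2}\|\nabla_\nu w\|_{L^2(\Sigma)} .
\]
Combined with Lemma~\ref{lem:cauchy}, this bounds $\tn w+s^{1/2}|\nabla_\nu w|_0$ by $C(\|G\|+s^{1/2}\|\nabla_\nu w\|_{L^2(\Sigma)})$ for large $s$. This is \eqref{eq:energy}, and the last assertion follows from Lemma~\ref{lem:divcurl}.
\end{proof}

\section{Total conversion}\label{sec:conv}

At an exceptional point $\fD$ vanishes, but $\re\fD\ge c_0s$ nearby. The situation resembles that of weakly stable hyperbolic boundary problems \cite{BRSZ02}, in which one derivative is lost. We can afford this loss in an $L^2$ estimate.

\begin{theorem}\label{thm:L2}
Let $\psi$ be admissible at $\sx\in X$, with $\partial_\nu\psi(\sx)<0$ if $\sx\in\partial X$. For every large $\gamma$ there exist a compact neighbourhood $\cK$ of $\sx$ in $X$ and $s_0,C>0$ such that
\begin{equation}\label{eq:L2}
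s^2\int_Xe^{2s\phi}|z|^2\le C\int_Xe^{2s\phi}|\PP z|^2,\qquad z\in\mathscr D(\cK),\quad s\ge s_0 .
\end{equation}
\end{theorem}

\begin{proof}
Interior points are covered by Lemma~\ref{lem:cauchy}, so let $\sx\in\partial X$. We use the notation of Section~\ref{sub:lop} and set
\[
\cS=\|G\|+\|s\Lambda^{-1}U\|+|s\Lambda^{-1}U|_0 .
\]
Since $s\|w\|\le\cS$, it is enough to prove that $\cS\lesssim\|G\|+s^{-1/2}\cS$. The set $\cK$ will be shrunk finitely many times. Let
\[
\mathscr C=\{(\eta,s):\ s=0,\ \tau^2=c_*^2|\xi'|^2\text{ at }\sx\}.
\]
Both $q_S$ and $q_P$ are negative on $\mathscr C$. Near $\sx$ and on a conic neighbourhood $\Omega$ of $\mathscr C$, the matrix $H$ is diagonalizable, with four distinct smooth eigenvalues $\kappa_j\in\{\pm\kappa_S,\pm\kappa_P\}$ and projectors $\pi_j$.

\emph{Step 1 (separating the rays).} We perform one step of the decoupling of Taylor \cite{Tay75}. The operator $(Z-\Op(\kappa_j))\Op(\pi_j)-\Op(\pi_j)(Z-\mathcal H)$ has order zero. Let $\varepsilon_j$ be its principal symbol and
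\[
e_j=\pi_j-\sum_{l\ne j}\frac{\varepsilon_j\pi_l}{\kappa_l-\kappa_j},\qquad R_j=\Op(\varepsilon_j\pi_j).
\]
Then $(Z-\Op(\kappa_j)-R_j)\Op(e_j)-\Op(e_j)(Z-\mathcal H)$ has order $-1$ in the region considered.

Let $\chi(y,\eta,s)$ be a cut-off on the boundary, supported in this region, and write $\kappa_j|_{s=0}=i\sigma_j$. We extend $\chi$ to $r>0$ by solving $\partial_r\chi_j=\{\sigma_j,\chi_j\}$. For small $r$ the support of $\chi_j$ stays close to that of $\chi$, and we choose $\cK$ so thin that only such $r$ occur. The principal symbol of $[Z-\Op(\kappa_j),\Op(\chi_j)]$ vanishes for $s=0$, so that this commutator belongs to $s\Psi^{-1}$. Since $\chi_j$ is scalar, $V_j=\Op(\chi_j)\Op(e_j)U$ satisfies
\begin{equation}\label{eq:ray}
\|ZV_j-\Op(\kappa_j)V_j\|\lesssim\|V_j\|+\cS .
\end{equation}

\emph{Step 2 (traces).} Let $\fp=(\sx,\eta,0)$ with $(\eta,0)\in\Omega$, and let $\chi$ be supported near $\fp$. For a permitted root, \eqref{eq:ray}, \eqref{eq:permitted} and \eqref{eq:good} give $s^{1/2}|V_j|_0\lesssim\cS$. As $\ell_c$ is an elliptic scalar multiple of the corresponding $\pi_j$, it follows that $s^{1/2}|\Op(\chi\ell)U|_0\lesssim\cS$. If $\fp$ is not exceptional, in particular if $(\eta,0)\notin\mathscr C$, Lemma~\ref{lem:lop} yields
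\begin{equation}\label{eq:strong}
s^{1/2}|\Op(\chi)U|_0\lesssim\cS .
\end{equation}

Let $\fp$ be exceptional, and let $\sh=\partial_rw|_{r=0}$. The forms $\Lambda^{-1}\alpha_1$ and $\Lambda^{-1}\alpha_2$ vanish on the eigenspaces of $-\kappa_S$ and $-\kappa_P$, so they factor through $\ell$ with smooth coefficients of order zero. The first identity in \eqref{eq:lop} and the sharp G\aa rding inequality for $\fD$ give
\[
s|\Op(\Lambda^{-1}\chi)\sh_r|_0\lesssim|\Op(\fD)\Op(\Lambda^{-1}\chi)\sh_r|_0\lesssim|\Op(\chi\ell)U|_0+|\Lambda^{-1}U|_0 .
\]
By the second identity, $s|\Op(\Lambda^{-1}\chi)\sh_{\tan}|_0$ obeys the same bound. Thus in all cases $s^{1/2}|s\Lambda^{-1}\Op(\chi)U|_0\lesssim\cS$.

We cover $\mathscr C$ by finitely many such neighbourhoods and shrink $\Omega$ and $\cK$. Then, for every Fourier multiplier $\beta(\eta,s)$ which is homogeneous of degree zero and supported in $\Omega$,
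\begin{equation}\label{eq:weak}
s^{1/2}|s\Lambda^{-1}\beta U|_0\lesssim\cS .
\end{equation}

\emph{Step 3 (the interior, near the cone).} Let $\theta=1$ near $\cK$. We apply Lemma~\ref{lem:neg}(i) and Remark~\ref{rem:first} to $f=\Op(s\Lambda^{-1}\theta\beta\Pi_c)U$, with $\mathcal A=\mathcal H$. The sources are bounded by $C\cS$, and the traces by \eqref{eq:weak}. Summing over the two speeds,
\begin{equation}\label{eq:H1}
s^{1/2}\|s\Lambda^{-1}\beta U\|\lesssim\cS .
\end{equation}
Now let $\alpha$ be a multiplier of the same kind which vanishes near $\mathscr C$. We claim that, if $\cK$ is small enough,
\begin{equation}\label{eq:H2}
s^{1/2}\|\alpha U\|\lesssim\cS .
\end{equation}
Near a point $(\eta,0)\in\supp\alpha$, take $\chi=1$ near $\fp=(\sx,\eta,0)$ in Step 1. By \eqref{eq:strong}, $s^{1/2}|V_j|_0\lesssim\cS$ for all four $j$. By \eqref{eq:ray} and Lemma~\ref{lem:neg}(i), now with $\mathcal A=\Op(\kappa_j)$, we get $s^{1/2}\|V_j\|\lesssim\cS$. Since $\sum_j\pi_j=I$ and all the $\chi_j$ equal $1$ near $\fp$, this gives \eqref{eq:H2} near $\fp$. Finitely many such points cover $\supp\alpha\cap\{s=0\}$. On the rest of $\supp\alpha$ the ratio $s/\Lambda$ is bounded below, and \eqref{eq:H2} follows from \eqref{eq:H1}.

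\emph{Step 4 (the remaining frequencies).} Fix $\beta$ equal to $1$ near $\mathscr C$, and $\alpha$ as above, equal to $1$ near $\supp\dd\beta$. Let $\theta=1$ near $\cK$, with $\supp\theta$ so small that the symbol $\theta(1-\beta)$ vanishes near all the exceptional points. The field $w'=\theta(1-\beta)w$ vanishes on $\partial X$. We normalize the coefficient of $\partial_r^2$ to be the identity and commute the equation with $\theta(1-\beta)$. The source $G'$ of $w'$ then satisfies
\[
\|G'\|\lesssim\|G\|+\|\alpha U\|+\|\Lambda^{-1}U\|\lesssim\|G\|+s^{-1/2}\cS .
\]
If $\chi=1$ near the support of $\theta(1-\beta)$ and $\supp\chi$ contains no exceptional point, then
\[
|\partial_rw'|_0\le|\Op(\chi)\partial_rw'|_0+C|\Lambda^{-1}U|_0 .
\]
Lemma~\ref{lem:cauchy} and Proposition~\ref{prop:trace}, applied to $w'$, therefore give
\[
\|w'\|_1+|\partial_rw'|_0\lesssim\|G\|+s^{-1/2}\cS .
\]
The difference between $(1-\beta)U$ and $(\Lambda w',Zw')$ lies in $\Psi^{-1}U$. Adding \eqref{eq:weak} and \eqref{eq:H1}, we obtain $\cS\lesssim\|G\|+s^{-1/2}\cS$.
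\end{proof}

The next result shows that (B) cannot be weakened in Theorem~\ref{thm:energy}, except perhaps in the case of equality, and that no gradient can be added to \eqref{eq:L2}. Admissible weights of the kind considered exist, since admissibility is achieved by adding to $\psi$ a large quadratic form vanishing at $\sx$.

\begin{theorem}\label{thm:sharp}
Let $\partial_\nu\psi(\sx)<0$, and let \textup{(B)} be strictly violated at $\sx\in\partial X$. For every $\gamma>0$ and every compact neighbourhood $\cK$ of $\sx$, there is $c_0>0$ with the following property. For every large $s$, some nonzero $z\in\mathscr D(\cK)$ satisfies
\[
\|e^{s\phi}\PP z\|\le e^{-c_0s}\|e^{s\phi}\nabla z\| .
\]
\end{theorem}

\begin{proof}
Let $e$ be as in Definition~\ref{def:B}. Near $\sx$ we solve $(\partial_t\Phi)^2=c_*^2|\dd_{x'}\Phi|^2$ on $\partial X$, with $\dd\Phi(\sx)=(c_*\operatorname{sgn}\psi_t,e)$. Let $\Phi_c^\pm$ solve $p_c(\dd\Phi_c^\pm)=0$, with boundary value $\Phi$ and normal derivative $\partial_r\Phi_c^\pm=\pm\sqrt{-q_c}$. On the boundary,
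\begin{equation}\label{eq:orth}
\langle\nabla\Phi_P^-,\nabla\Phi_S^+\rangle=0,\qquad\langle\nabla\Phi_P^+,\nabla\Phi_S^+\rangle\ne0 .
\end{equation}
Along a ray of $\Phi_c^\pm$ we have $\dd\phi/\dd r=\phi_r+b_c/\partial_r\Phi_c^\pm$. At $\sx$, the strict inequalities \eqref{eq:B} read $c_Pb_P>c_S\phi_r$ and $c_Sb_S<-c_P\phi_r$. So $\phi$ strictly decreases along the rays of $\Phi_P^-$ and $\Phi_S^+$ which leave $\sx$.

We call an amplitude polarized if it is parallel to the spatial gradient of a pressure phase, or orthogonal to that of a shear phase. The characteristics of $\PP$ have constant multiplicity, and the classical construction of geometric optics applies. For each of the four phases $\Phi'$, and for polarized boundary data, there are a polarized amplitude $a$, transported along the rays, and a corrector $a'$ with $\supp a'\subset\supp a$, such that
\[
\PP\bigl(e^{ik\Phi'}(k^{-1}a+k^{-2}a')\bigr)=O(k^{-1}),\qquad k\to\infty .
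\]
By the first relation in \eqref{eq:orth}, we may prescribe $a_P=-a_S=\chi(y)\nabla\Phi_P^-$ on the boundary, for the phases $\Phi_P^-$ and $\Phi_S^+$. Here $\chi(\sx)=1$ and $\chi$ has small support. By the second relation, there are polarized amplitudes $a_P''$ and $a_S''$ for $\Phi_P^+$ and $\Phi_S^+$, of small support, whose sum is $-(a_P'+a_S')$ on the boundary. Let $\vartheta(r)=1$ for $r\le\delta$ and $\vartheta(r)=0$ for $r\ge2\delta$, and set
\[
z_k=\frac{\vartheta}k\Bigl(e^{ik\Phi_P^-}\bigl(a_P+k^{-1}a_P'\bigr)+e^{ik\Phi_S^+}\bigl(a_S+k^{-1}(a_S'+a_S'')\bigr)+k^{-1}e^{ik\Phi_P^+}a_P''\Bigr).
\]
For small $\delta$ and $\supp\chi$, we have $z_k\in\mathscr D(\cK)$. Moreover $\PP z_k=O(k^{-1})$, except on the part of $\supp a_P\cup\supp a_S$ where $\delta\le r\le2\delta$, and there $\PP z_k=O(1)$. Choosing first $\delta$ and then $\supp\chi$, we arrange that $\phi\le\phi(\sx)-3c_0$ on this part, for some $c_0>0$. Cross terms between different phases tend to zero by the Riemann--Lebesgue lemma. Hence
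\[
\limsup_{k\to\infty}\|e^{s\phi}\PP z_k\|\le Ce^{s(\phi(\sx)-3c_0)},\qquad\liminf_{k\to\infty}\|e^{s\phi}\nabla z_k\|\ge C^{-1}e^{s(\phi(\sx)-c_0)},
\]
with $C$ independent of $s$. We take the real or the imaginary part of $z_k$, with $k$ large.
\end{proof}

\begin{remark}\label{rem:density}
Estimate \eqref{eq:L2}, and the interior terms of \eqref{eq:energy} with $\Sigma=\emptyset$, extend to fields $z\in H^1(X)$ with $z|_{\partial X}=0$ and $\PP z\in L^2$, supported in the relative interior of $\cK$. Indeed, a partition of unity preserves this class. In a boundary chart we normalize the coefficient of $\partial_r^2$ and mollify in $y$, and in an interior chart we mollify in all the variables. By Friedrichs' lemma \cite[Lemma~17.1.5]{Hor85}, this gives fields $z_\varepsilon\in H^2\cap H^1_0$ with $z_\varepsilon\to z$ in $H^1$ and $\PP z_\varepsilon\to\PP z$ in $L^2$.
\end{remark}

\section{Unique continuation with rough potentials}\label{sec:ucp}

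\begin{theorem}\label{thm:local}
Let $\psi$ and $\sx$ be as in Theorem~\ref{thm:L2}. Near $\sx$, let $z\in H^1$ vanish on $\partial X$ and on $\{\psi>\psi(\sx)\}$, and let $\PP z\in L^2$ satisfy $|\PP z|\le C|z|$. Then $z=0$ near $\sx$.
\end{theorem}

\begin{proof}
In coordinates centred at $\sx$, the function $\psi-\epsilon(r^2+|y|^2)$ satisfies the same hypotheses for small $\epsilon$. Let $\phi$ be its weight and $\theta$ a function of small support, equal to $1$ near $\sx$. On $\supp z\cap\supp\dd\theta$ we have $\phi\le\phi(\sx)-c_0$ for some $c_0>0$. We apply \eqref{eq:L2} to $\theta z$ and absorb the term $C|\theta z|$. This gives $\|e^{s\phi}\theta z\|\lesssim e^{s(\phi(\sx)-c_0)}$, and we let $s\to\infty$.
\end{proof}

We now state the geometric hypothesis. It differs from that of \cite{SH26} in (G1), which there requires $K\cap\partial M=\emptyset$.

\begin{assumption}[G]
The set $\omega\subset M$ is relatively open, $K=M\setminus\omega$ is nonempty, and there exist $d\in C^\infty(M)$ and $\rho>0$ such that
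\begin{enumerate}[label=(G\arabic*)]
\item $\partial_\nu d<0$ on $K\cap\partial M$;
\item $\nabla d\ne0$ and $\nabla^2_{g_c}d\ge2\rho\,g_c$ on $K$, for both speeds.
\end{enumerate}
\end{assumption}

If $\omega=M$, any small compact set may be removed from $\omega$ to meet this assumption. In a homogeneous Euclidean body, with $d=|x-x_0|^2$ and $x_0\notin M$, (G) holds for every neighbourhood $\omega$ of $\{x\in\partial M:\langle x-x_0,\nu\rangle\ge0\}$, which is the classical multiplier geometry. In general we have the following result, whose proof follows \cite{CDFS10} and \cite[Proposition~4.3]{SH26}.

\begin{proposition}\label{prop:small}
For every $\varepsilon>0$ there is a set $\omega$ satisfying \textup{(G)} such that the volume of $\omega$ and the area of $\omega\cap\partial M$ are less than $\varepsilon$.
\end{proposition}

\begin{proof}
Around each point of $M$ take centred coordinates, with $M=\{x_n\ge0\}$ in the case of a boundary point. Let $d=x_n+A|x|^2$, with $A$ large compared with the Christoffel symbols of both ray metrics. On a small enough coordinate ball, $d$ satisfies (G1) and (G2). Cover $M$ by finitely many such balls $B_j$, with functions $d_j$. The union of their relative boundaries is compact, has zero volume and meets $\partial M$ in a set of zero area. Let $\omega$ be a thin open neighbourhood of this union. Then $K$ is the disjoint union of the compact sets $(K\cap B_j)\setminus\bigcup_{i<j}\overline{B_i}$, and we take $d=d_j$ near the $j$th one.
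\end{proof}

Under (G), the function
\begin{equation}\label{eq:psi}
\psi=d(x)-\beta(t-T/2)^2,\qquad0<\beta<\rho,
\end{equation}
has positive second derivative along every ray over $K$, parametrized by $t$. It is therefore admissible on $\R\times K$. We define
\[
T_*=2\Bigl(\frac{\osc_Kd}\rho\Bigr)^{1/2},\qquad b_*=\min_{K\cap\partial M}\frac{c_Sc_Pc_*|\partial_\nu d|}{c_P^2-c_S^2},\qquad T_{**}=\max\Bigl\{T_*,\frac{4\osc_Kd}{b_*}\Bigr\},
\]
with $b_*=\infty$ if $K\cap\partial M=\emptyset$. We consider solutions $z\in C([0,T];H^1_0)\cap C^1([0,T];L^2)$ of
\begin{equation}\label{eq:V}
\varrho\,\partial_t^2z-\Lam z+Vz=\mathfrak f,\qquad\mathfrak f\in L^2((0,T)\times M),
\end{equation}
where $V$ takes values in $\operatorname{End}(TM)$. Let $2E=\int_M\varrho|\partial_tz|^2+\langle-\Lam z,z\rangle$. Whenever $Vz\in L^2$, the energy identity $E'=\int_M\langle\mathfrak f-Vz,\partial_tz\rangle$ holds \cite[Chapter~3, Section~8]{LM72}.

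\begin{theorem}\label{thm:ucp}
Assume \textup{(G)}, $T>T_*$, $V\in L^\infty((0,T)\times M)$ and $\mathfrak f=0$. If $z=0$ in $(0,T)\times\omega$, then $z=0$.
\end{theorem}

\begin{proof}
Choose $\beta<\rho$ with $\beta T^2/4>\osc_Kd$, and let $m=\max_Kd-\beta T^2/4$. Suppose that the maximum of $\psi$ on $\supp z\subset[0,T]\times K$ exceeds $m$. Then it is attained at a time in $(0,T)$, which contradicts Theorem~\ref{thm:local}. So $\psi\le m<\min_Kd$ on $\supp z$, and $z$ vanishes for $t$ near $T/2$. The energy identity and Gronwall's lemma give $z=0$.
\end{proof}

\section{Internal observability}\label{sec:obs}

\begin{theorem}\label{thm:obs}
Assume \textup{(G)}, $n\ge3$ and $T>T_{**}$. For every $R>0$ there is $C>0$ such that, whenever $\|V\|_{L^\infty(0,T;L^n(M))}\le R$, the solutions of \eqref{eq:V} satisfy
\begin{equation}\label{eq:obs}
\sup_{[0,T]}E\le C\,\mathcal O,\qquad\mathcal O=\int_0^T\!\!\int_\omega\bigl(|\partial_tz|^2+|z|^2\bigr)+\int_0^T\!\!\int_M|\mathfrak f|^2 .
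\end{equation}
The same holds for $n=2$ with bounded potentials.
\end{theorem}

\begin{proof}
\emph{Step 1 (energy estimates).} We have $\|Vv\|_{L^2}\le R\|v\|_{L^{2n/(n-2)}}$ at each time. By Gronwall's lemma, for every interval $J\subset[0,T]$,
\begin{equation}\label{eq:gron}
\sup_{[0,T]}E\le C_J\Bigl(\int_JE\,\dd t+\mathcal O\Bigr).
\end{equation}
Let $\theta\in C^\infty(M)$ be supported in $\omega$, and let $0\le\vartheta\in C_c^\infty((0,T))$. We test \eqref{eq:V} with $\vartheta\theta^2z$ and apply Korn's inequality to $\theta z\in H^1_0$, as in \cite[Lemma~7.1]{SH26}. The potential term is at most $C\vartheta\|\theta z\|_{H^1}\|\theta z\|_{L^2}$, and Young's inequality gives
\begin{equation}\label{eq:loc}
\int_0^T\!\!\int_M\vartheta\theta^2|\nabla z|^2\le C\,\mathcal O .
\end{equation}

\emph{Step 2 (the weight).} Since $T>T_{**}$, there is $\beta<\rho$ with $\beta T^2/4>\osc_Kd$ and $\beta T<b_*$. As $|\partial_t\psi|\le\beta T$, the weight \eqref{eq:psi} satisfies \eqref{eq:slow} on $[0,T]\times(K\cap\partial M)$. Let $K'$ be a compact neighbourhood of $K$ on which the hypotheses of Theorem~\ref{thm:energy} persist, with $\Sigma=\emptyset$, and such that $\beta T^2/4>\osc_{K'}d$.

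There are numbers $\phi_-<\phi_+$, an interval $J$ around $T/2$, and a function $\vartheta\in C_c^\infty((0,T))$ equal to $1$ on $J$, such that $\phi\ge\phi_+$ on $J\times K'$ and $\phi\le\phi_-$ on $\supp\vartheta'\times K'$. Let $\chi=1$ near $K$, with support in the interior of $K'$.

\emph{Step 3 (conclusion).} We apply Theorem~\ref{thm:energy} and Remark~\ref{rem:density} to $\vartheta\chi z$. For large $s$, the potential is absorbed by the term with the factor $s^{1/n}$, or by the term with $s^2$ if $n=2$. The commutator with $\chi$ is supported in $\omega$ and is bounded by \eqref{eq:loc}. Hence
\[
\int_J\!\int_M\chi^2\bigl(|\partial_tz|^2+|\nabla z|^2\bigr)\le C_s\,\mathcal O+Ce^{-2s(\phi_+-\phi_-)}\sup_{[0,T]}E .
\]
By \eqref{eq:loc}, the same bound holds for $\int_JE$. We insert it in \eqref{eq:gron} and fix $s$ large.
\end{proof}

\section{Long-time dynamics}\label{sec:dyn}

Let $n=3$. We keep the hypotheses of \cite{SH26}, but allow the critical exponent.
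\begin{enumerate}[label=(H\arabic*)]
\item $a\in L^\infty(M)$, $a\ge0$, and $a\ge a_0>0$ on $\omega$.
\item $h\in L^2(M;TM)$.
\item $f(x,\cdot)$ is the gradient of $F(x,\cdot)$, where $F\in C^2(TM)$, and $|\partial_uf(x,u)|\le C(1+|u|^2)$.
\item $F\ge-\frac\kappa2\varrho|u|^2-C$ and $\langle f,u\rangle\ge-\kappa\varrho|u|^2-C$, where $\kappa\ge0$ is less than the first Dirichlet eigenvalue of $-\varrho^{-1}\Lam$.
\end{enumerate}
The map $u\mapsto f(\cdot,u)$ is Lipschitz from bounded subsets of $H^1_0$ to $L^2$. As noted in \cite[Remark~8.5]{SH26}, this is enough for Proposition~3.3 and Lemma~3.4 of that paper, which give the following facts. Problem \eqref{eq:main} generates a dynamical system $S_t$ on $\mathscr H=H^1_0\times L^2$. The total energy
\[
\mathscr E=E+\int_M\bigl(F(x,u)-\langle h,u\rangle\bigr)
\]
is continuous, is bounded on bounded sets, has bounded sublevel sets, and satisfies $\mathscr E'=-\int_Ma|\partial_tu|^2$. The set $\mathscr N$ of equilibria is bounded.

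\begin{theorem}\label{thm:main}
Assume \textup{(G)} and \textup{(H1)--(H4)}.
\begin{enumerate}[label=(\roman*)]
\item $\mathscr E$ is a strict Lyapunov function on $\mathscr H$.
\item There is a compact global attractor $\mathfrak A$. It is the unstable manifold of $\mathscr N$, and every trajectory approaches $\mathscr N$.
\item $\mathfrak A$ has finite fractal dimension and is bounded in $(H^2\cap H^1_0)\times H^1_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $T>T_{**}$. Let $B$ be a bounded forward invariant set, and let $u^1,u^2$ be solutions with data in $B$. Their difference $z$ solves \eqref{eq:V} with
\[
\mathfrak f=-a\partial_tz,\qquad V=\int_0^1\partial_uf(x,u^2+\sigma z)\,\dd\sigma,\qquad\|V\|_{L^\infty(0,T;L^3)}\le C_B .
\]
From now on $E$ is the quadratic energy of $z$.

\emph{Step 1 (gradient property).} If $\mathscr E$ is constant along a solution $u$, then $a\partial_tu=0$. For $\eta>0$, the difference $z=u(\cdot+\eta)-u$ then has $\mathfrak f=0$ and vanishes in $\omega$. By \eqref{eq:obs}, $z=0$, so that $u$ is stationary.

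\emph{Step 2 (a contraction estimate).} Let
\[
D=\int_0^T\!\!\int_Ma|\partial_tz|^2,\qquad I=\int_0^T\!\!\int_M\langle f(u^1)-f(u^2),\partial_tz\rangle .
\]
The energy identity reads $D=E(0)-E(T)-I$. By \eqref{eq:obs}, $E(0)\le C_1\bigl(D+\int_0^T\|z\|_{L^2}^2\bigr)$ for some $C_1=C_1(B)>1$. Hence
\begin{equation}\label{eq:contr}
E(T)\le qE(0)+|I|+\int_0^T\|z\|_{L^2}^2\,\dd t,\qquad q=1-C_1^{-1}.
\end{equation}

\emph{Step 3 (asymptotic smoothness).} We use the compensated compactness argument of Khanmamedov \cite{Kh06}, as is done in \cite{CLT08}. By \cite[Theorem~7.1.11]{CL10}, it suffices to find, for each $\varepsilon>0$, a time $t$ such that
\[
\|S_ty^1-S_ty^2\|_{\mathscr H}\le\varepsilon+\Psi(y^1,y^2)\quad\text{on }B\times B,
\]
where $\liminf_m\liminf_k\Psi(y^k,y^m)=0$ for every sequence in $B$. We iterate \eqref{eq:contr} a large number of times. It then remains to check the limit property for the last two terms of \eqref{eq:contr}, on each of finitely many intervals, along a common subsequence.

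On such an interval we may assume that $u^k\to u$ in $C([0,T];L^4)$, and that $\partial_tu^k\rightharpoonup\partial_tu$ and $f(u^k)\rightharpoonup f(u)$ weakly in $L^2((0,T)\times M)$. The term $\int\|z\|^2_{L^2}$ tends to zero. Next,
\[
I=\Bigl[\int_M\bigl(F(u^k)+F(u^m)\bigr)\Bigr]_0^T-\int_0^T\!\!\int_M\bigl(\langle f(u^k),\partial_tu^m\rangle+\langle f(u^m),\partial_tu^k\rangle\bigr).
\]
Since $F$ has quartic growth, the iterated limit is $2\bigl[\int_MF(u)\bigr]_0^T-2\int_0^T\!\int_M\langle f(u),\partial_tu\rangle=0$.

The system is therefore gradient and asymptotically smooth, with a bounded set of equilibria and a Lyapunov function whose sublevel sets are bounded. Assertion (ii) follows from \cite[Section~7.5]{CL10}.

\emph{Step 4 (dimension and regularity).} Let $B=\mathfrak A$. The first components of $\mathfrak A$ form a compact subset of $L^6$. Thus, for every $\varepsilon>0$, the potential $V(t)$ is the sum of a function bounded by $C_\varepsilon$ and a function whose $L^3$ norm is less than $\varepsilon$. Since $\sup_{[0,T]}E\le CE(0)$, we get
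\[
|I|\le C\varepsilon E(0)+C'_\varepsilon\sup_{[0,T]}\|z\|_{L^2}^2 .
\]
For small $\varepsilon$, iteration of \eqref{eq:contr} gives $\kappa_0>0$ such that
\begin{equation}\label{eq:quasi}
E(t)\le Ce^{-\kappa_0t}E(0)+C\sup_{[0,t]}\|z\|^2_{L^2},\qquad t\ge0 .
\end{equation}
The $L^2$ norm is a compact seminorm on $H^1_0$, so the system is quasi-stable on $\mathfrak A$. By \cite[Theorem~7.9.6]{CL10}, $\mathfrak A$ has finite fractal dimension.

Finally, let $u$ be a complete trajectory in $\mathfrak A$. We apply \eqref{eq:quasi} to $z=u(\cdot+\eta)-u$ and send the initial time to $-\infty$. This gives $E(t)\le C\eta^2$. Hence $\partial_tu$ is bounded in $H^1_0$ and $\partial_t^2u$ in $L^2$. By the equation and elliptic regularity \cite[Lemma~2.8]{SH26}, $u$ is bounded in $H^2$, uniformly on $\mathfrak A$.
\end{proof}

\appendix

\section{Rays, geometric control and total conversion}

In a homogeneous Euclidean body, the pressure rays and the shear rays which are reflected without change of type follow the same billiard trajectories. The geometric control condition of \cite{BLR92} is then the same for the two speeds. We show that it is not sufficient, because a totally converted ray can be closed.

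\begin{proposition}\label{prop:ball}
Let $M$ be the unit ball of $\R^n$, $n\ge2$, with any constant coefficients satisfying \textup{(L)}. There is an open set $\omega$ which every generalized geodesic meets within a bounded length, and which has the following property. For every bounded $a\ge0$ supported in $\overline\omega$, the semigroup of \eqref{eq:main} with $f=0$ and $h=0$ has norm one in the energy space at all times.
\end{proposition}

\begin{proof}
Let $\mathscr R$ be the perimeter of the rectangle with vertices $(\pm c_S,\pm c_P)/c_*$ in the plane of $e_1$ and $e_2$. Since $c_S\ne c_P$, the billiard reflection of a side is not the next side, and no long generalized geodesic is contained in $\mathscr R$. By compactness, $\omega=\{x:\operatorname{dist}(x,\mathscr R)>\varepsilon\}$ satisfies the geometric control condition for small $\varepsilon$.

We travel around $\mathscr R$ with speed $c_P$ on the horizontal sides and $c_S$ on the vertical ones. At each vertex, both slowness vectors have the tangential component $1/c_*$, so that Snell's law holds. The vector $e_1$ is a pressure polarization on the horizontal sides and a shear polarization on the vertical ones.

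Fix $T>0$. We use the Gaussian beams of Ralston \cite{Ra82}, of frequency $k$ and of any finite order of accuracy. A pressure beam is the gradient of a scalar beam of speed $c_P$, and a shear beam is the codifferential of a $2$-form whose components are scalar beams of speed $c_S$. We start with a pressure beam of unit energy on a horizontal side, supported in a thin tube.

At a vertex all the rays are transversal to the boundary. We choose two outgoing phases, one for each speed, with the same Taylor expansion on $\partial X$ as the incoming phase. The two outgoing polarization spaces are complementary, as in \eqref{eq:orth}. So the Dirichlet condition can be solved to any order in $k^{-1}$ and in the distance to the vertex. At the vertex itself, the leading incoming amplitude is a multiple of $e_1$, and it is cancelled by the beam along the next side of $\mathscr R$ alone. The leading amplitude of the other outgoing beam therefore vanishes on its central ray, and the energy of that beam is $O(k^{-1})$. We cut it off within distance $\varepsilon/2$ of the vertex, at the cost of a source which is $O(k^{-1/2})$ in $L^2$. The converted beam is again polarized along $e_1$, and we continue.

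After finitely many steps, and after removing the negligible boundary values, we obtain fields $u_k$ on $[0,T]\times M$ which vanish on $\partial M$ and in $\overline\omega$. Their initial energy tends to one and $\|\PP u_k\|_{L^2}\to0$. As $a\partial_tu_k=0$, they differ by $o(1)$ in energy from exact solutions of the damped equation, and their energy at time $T$ also tends to one.
\end{proof}

\end{document}
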